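# Exact Sensitivity Oracles for Diameter and Eccentricities under Multiple Failures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study data structures that report the exact diameter and eccentricities of a weighted undirected graph after any $f$ edges have failed, for a fixed $f$. For pairwise distances, Duan and Ren [STOC 2022] showed that $O(n^4)$ space suffices. For extremal distances in general graphs, the known oracles with polylogarithmic query time either approximate the answer or store a table of size $n^{f+1}$.

We give the first exact oracles below this bound. For polynomially bounded integer weights, they take space $n^{f/2+O(1)}$ for eccentricities and $n^{2f/3+O(1)}$ for the diameter. They are deterministic and have polylogarithmic query time.

We further prove that the coefficients $1/2$ and $2/3$ are best possible. This holds unconditionally in the semigroup model of range searching. On the word RAM, it holds unless $k$-set disjointness can be solved with polylogarithmic query time in polynomially less space than its look-up table.

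## 1 Introduction

The diameter of a network and the eccentricities of its vertices describe its worst-case communication delay. When links fail temporarily, one would like to read off the new values without recomputing them. An *$f$-edge fault-tolerant diameter oracle* ($f$-FDO) preprocesses a graph $G$ and then reports the diameter of $G-F$ for any set $F$ of at most $f$ edges. An *eccentricity oracle* ($f$-FEO) reports the eccentricity of a query vertex in $G-F$. A *distance sensitivity oracle* (DSO) reports the distance between two query vertices.

For pairwise distances in undirected graphs, the number of failures need not appear in the exponent of the space. For every fixed $f$, Duan and Ren [11] gave an exact DSO with $O(n^4)$ space and constant query time. Dey and Gupta [10] reduced the space to nearly quadratic, with polylogarithmic query time. We determine what happens for extremal distances.

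- We construct exact $f$-FEOs of size $n^{f/2+O(1)}$ and exact $f$-FDOs of size $n^{2f/3+O(1)}$.
- We prove matching lower bounds for all data structures that assemble their answer from precomputed sets of vertex pairs, as ours do.
- We reduce set disjointness to both problems, with the same two exponents.

Throughout, $G=(V,E)$ is undirected and has $n$ vertices and integer weights in $[1,M]$. The sensitivity $f$ is fixed, and hidden constants may depend on it.

### 1.1 Exact Diameter and Eccentricity Oracles

Sensitivity oracles for extremal distances were introduced by Henzinger, Lincoln, Neumann, and Vassilevska Williams [13]; see also the recent work [14]. For multiple failures, Bilò, Cohen, Friedrich, and Schirneck [5] gave an $f$-FDO with stretch $f+2$. They also gave an exact one for unweighted graphs of polylogarithmic diameter.

Our starting point is the work of Bilò, Choudhary, Cohen, Friedrich, and Schirneck [3]. They noted that tabulating exact eccentricities takes $n^{f+1}$ space. They avoided this cost by turning any DSO of stretch $\sigma$ into an $f$-FEO of stretch $1+\sigma$. The same authors and Krogmann [4] then obtained stretch $1+\sigma$ for the diameter and $1+3\sigma$ for the $ST$-diameter. Even with an exact DSO, these reductions lose a factor of at least $2$. Our main result is a reduction with no loss in stretch.

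**Theorem 1.** *Given an exact DSO for $G$ with sensitivity $f$, space $S$, and query time $Q$, one can deterministically construct*

1. *an exact $f$-FEO with space $S+O(Mn^{f/2+6})$, and*
2. *an exact $f$-FDO with space $S+O(Mn^{2f/3+7})$.*

*Both have query time $O(Q\log^{O(f^2)}(Mn))$. The additional preprocessing time is $Mn^{O(f)}$. With the DSO of [11], one can take $S=O(n^4)$ and $Q=O(1)$.*

The oracles also return a pair of vertices attaining the maximum. The second one works unchanged for the $ST$-diameter.

To explain why the exponents are the right ones, let $\Omega\subseteq V\times V$ be a set of pairs. For a failure set $F$ and a positive integer $\theta$, define

$$\mathrm{Far}_\Omega(F,\theta)=\{(s,t)\in\Omega : d_{G-F}(s,t)\ge\theta\}.$$

A *$T$-cover* of $\Omega$ is a family of subsets of $\Omega$ such that every set $\mathrm{Far}_\Omega(F,\theta)$ with $|F|\le f$ is a union of at most $T$ members. This is the idempotent semigroup model of range searching, see [7]. The size of the family is the space, $T$ is the query time, and all other computation is free. Eccentricities correspond to $\Omega=\{s\}\times V$ and the diameter to $\Omega=V\times V$.

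**Theorem 2.** *For $T=O(\log^{O(f^2)}n)$, every graph has a $T$-cover of $\{s\}\times V$ of size $O(Mn^{f/2+6})$ and a $T$-cover of $V\times V$ of size $O(Mn^{2f/3+7})$.*

*Conversely, let $f\ge3$ and $T=o(n/\log n)$. There are graphs with $M=O(n^2)$ in which every $T$-cover has size $\Omega((n/\log n)^k)$. Here $k=\lfloor f/2\rfloor$ for $\{s\}\times V$, and $k=2\lfloor f/3\rfloor$ for $V\times V$.*

For unrestricted data structures, we give a reduction. In *$k$-set disjointness*, one preprocesses sets $S_1,\dots,S_N\subseteq[N]$. A query names $k$ of them and asks whether they have a common element.

**Theorem 3.** *Let $f\ge3$. Suppose that $n$-vertex graphs with $M=O(n^2)$ have exact $f$-FEOs with space $S(n)$ and query time $Q(n)$. Then $k$-set disjointness with $k=\lfloor f/2\rfloor$ can be solved with space $S(O(N))$ and query time $Q(O(N))+O(1)$. For exact $f$-FDOs, the same holds with $k=2\lfloor f/3\rfloor$.*

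Hence Theorem 1 is optimal up to the additive constants in the exponents, provided that $k$-set disjointness with polylogarithmic query time needs $N^{k-o(1)}$ space. This is a weak form of a conjecture of Goldstein, Kopelowitz, Lewenstein, and Porat [12]. We assume nothing about polynomial query times, where a related conjecture was recently refuted [16].

Our upper bounds are restricted to undirected graphs, and we have not optimized the additive constants. For constant $M$, they improve on the table when $f>10$ for eccentricities and when $f>18$ for the diameter. We leave directed graphs and the precise exponents for small $f$ open.

### 1.2 Portal Technique

We certify that $s$ and $t$ are far apart in $G-F$ using a constant-size set $W$ of *portals*. The DSO supplies the distances between portals. The parts of a path before its first portal and after its last portal are bounded by precomputed values that do not depend on $F$. For a given $W$, a single orthogonal range query then tests all pairs $(s,t)$ at once.

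The endpoints of the failing edges would be valid portals, but they lead back to the full table. Instead, we locate each failure only up to a path segment, called its *track*, and place portals evenly along the tracks. We shorten a track only as far as the failures closer to the source already predict its position. Thus short tracks occur for few failure sets, while long tracks have few possible positions.

Quantitatively, let $L$ be the product of the track lengths. Up to a fixed polynomial factor, there are at most $n^f/L$ portal sets with these lengths, and at most $L$ failure sets that need them. This gives $n^{f/2}$. For the diameter, we repeat the process from the other endpoint and reach a product $L'$. We obtain the three bounds $n^f/L'$, $L$, and $n^fL'/L$, whose geometric mean is $n^{2f/3}$.

Several ingredients have predecessors. Cutting paths into segments around a failure is standard for DSOs [8, 9]. Comparing a failure set with other failure sets for the same pair is the idea behind the maximizers of Duan and Ren [11]. Our lower bounds use paths on which one failure selects an index, as in [6, 13, 15].

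## 2 Preliminaries

We round $n$ up to a power of two and measure space in words of $O(\log(Mn))$ bits. The length of a walk $\Pi$ is $|\Pi|$, and $d(x,y,F)$ is the distance from $x$ to $y$ in $G-F$. Every finite distance is less than $Mn$.

To break ties, we add $2^{-i}$ to the weight of the $i$-th edge. Let $P(x,y,F)$ be the unique shortest $x$-$y$-path in $G-F$ under the perturbed weights. It is also shortest under the original weights, to which all lengths below refer. A *replacement path* is a path $P(x,y,F)$ with $|F|\le f$. Subpaths and reversals of replacement paths are replacement paths.

The next lemma is in the spirit of the restoration lemma of Afek et al. [1]. Put $c=(2f+1)^2$.

**Lemma 4.** *The common edges of two replacement paths form at most $c$ maximal subpaths.*

*Proof.* Let $P$ and $P'$ be replacement paths for the failure sets $F$ and $F'$. Choose one vertex from each maximal common subpath. If there are more than $c$, then by the Erdős–Szekeres theorem some $2f+2$ of them appear on $P$ and $P'$ in the same or in the opposite order.

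Between two consecutive ones of these vertices, the subpaths of $P$ and $P'$ differ. If the subpath of $P$ has smaller perturbed weight, it contains an edge of $F'$. Otherwise, the subpath of $P'$ contains an edge of $F$. On each path, the $2f+1$ subpaths are edge-disjoint, so each case occurs at most $f$ times. This is a contradiction. ∎

A *$q$-walk* is a concatenation of at most $q$ replacement paths. For $W\subseteq V$, a walk is *$W$-free* if no vertex after its first position lies in $W$. A suffix of a $W$-free $q$-walk is again one.

Let $\delta_W(x,y)$ be the minimum length of a $W$-free replacement path from $x$ to $y$, or $\infty$ if there is none. This value does not depend on the query, and it can only grow with $W$.

**Lemma 5.** *For all $W\subseteq V$, all $s,t\in V$, and all $F$ with $|F|\le f$,*

$$d(s,t,F)\ \ge\ \min_{w\in W\cup\{s\}}\big(d(s,w,F)+\delta_W(w,t)\big), \tag{1}$$

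$$d(s,t,F)\ \ge\ \min\Big\{\delta_W(s,t),\ \min_{w,w'\in W}\big(\delta_W(w,s)+d(w,w',F)+\delta_W(w',t)\big)\Big\}. \tag{2}$$

*Proof.* We may assume that $P(s,t,F)$ exists. For (1), split it at its last vertex in $W\cup\{s\}$. For (2), split it at its first and last vertex in $W$, if it has any. ∎

We also use orthogonal range searching in the form due to Bentley and Maurer [2]. In any fixed dimension $d$, a set of $N$ points can be stored in $O(N^{3/2})$ space so that the points dominating a query are returned, in logarithmic time, as a union of $O(1)$ stored non-empty sets. One takes a range tree of fan-out $\lceil N^{1/(2d)}\rceil$ that has a next-level structure for every suffix of the children of every node.

## 3 Space Lower Bounds

Both lower bounds come from one construction. It spends two failures per set for eccentricities, and three failures per two sets for the diameter. The proof is deferred to Appendix A.

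**Lemma 6.** *Let $k$ be fixed and $S_1,\dots,S_N\subseteq[N]$. For a tuple $I=(i_1,\dots,i_k)$, write $S_I=S_{i_1}\cap\dots\cap S_{i_k}$. In each case below, there are a graph with $\Theta(N)$ vertices and weights $O(N^2)$, a threshold $\theta$, and failure sets $F_I$ computable from $I$ in constant time, with the stated properties.*

1. *We have $|F_I|=2k$ and $\mathrm{Far}_{\{s\}\times V}(F_I,\theta)=\{(s,t_u):u\in S_I\}$, for distinct vertices $s,t_1,\dots,t_N$.*
2. *For even $k$, we have $|F_I|=3k/2$ and $\mathrm{Far}_{V\times V}(F_I,\theta)=\{(s_u,t_u),(t_u,s_u):u\in S_I\}$, for distinct vertices $s_1,\dots,s_N,t_1,\dots,t_N$.*

The eccentricity of $s$, respectively the diameter, is at least $\theta$ exactly when $S_I\ne\emptyset$. This proves Theorem 3.

*Proof of the lower bound in Theorem 2.* We use the usual counting argument for the semigroup model. Put each element into each set independently with probability $1/2$, and let $h=\lceil3\log_2N\rceil$. For large $N$, the following two statements hold together with positive probability.

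- Every $S_I$ has at least $N/2^{k+1}$ elements. This follows from Chernoff's bound.
- No $h$ of the sets have $h$ common elements. This fails with probability at most $N^{2h}2^{-h^2}$.

Fix such sets and apply Lemma 6. Since $T=o(N/\log N)$, the union for any tuple $I$ uses a member of the cover that contains pairs for at least $h$ different elements $u$. Fewer than $h$ of the sets contain all these elements. Hence that member can be used for at most $h^k$ tuples, and the cover has at least $(N/h)^k$ members. ∎

## 4 Portal Framework

Fix a threshold $\theta\ge1$, a set of pairs $\Omega$, and an integer $0\le r\le f$. An *instance* is a triple $(s,t,F)$ with $(s,t)\in\Omega$ and $|F|=r$ such that

$$d(s,t,F)\ge\theta\qquad\text{and}\qquad d(s,t,X)<\theta\ \text{ for all }X\subsetneq F.$$

We write $F=\{z_1,\dots,z_r\}$, following a fixed order of $E$. We use the constants

$$\beta=\frac1{4f(f+1)c},\qquad \eta=\frac1{12f},$$

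and a power of two $\Gamma$ that depends only on $f$ and is chosen in Lemma 9.

**Tracks and portals.** A *track* of *size* $\ell\le n$, where $\ell$ is a power of two, is an oriented replacement path with between $1$ and $\ell$ edges. For a power of two $\ell'\le\ell$, cut the track from its start into pieces of $\ell'$ edges, the last of which may be shorter. These pieces are its *subtracks* of size $\ell'$.

The *cells* of a track are its subtracks of size $\max\{1,\ell/\Gamma\}$. Its *portals* are the endpoints of its cells. A track has at most $\Gamma+1$ portals. If $\ell\le\Gamma$, all its vertices are portals.

**Transcripts.** We assign to each instance a sequence of *moves*, called its *transcript*. The transcripts form a trie, which we build from the root down. An instance is *at* a node $\nu$ if its transcript passes through $\nu$.

At a node $\nu$, each index $b\in[r]$ either is *untracked* or has a current track. This track contains $z_b$ for every instance at $\nu$. At the root, all indices are untracked. We write $W_\nu$ for the set of portals of all tracks that have appeared on the way to $\nu$. We write $\Omega_\nu$ for the set of pairs of the instances at $\nu$.

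### 4.1 One Pass

A transcript consists of one or two *passes*. A pass has a *target* $\tau\in V$ and *offsets* $p\colon V\to\mathbb N_0\cup\{\infty\}$. Both are determined by the pair $(s,t)$ and the node at which the pass starts. Define

$$D_X(x)=\min_{y\in V}\big(p(y)+d(y,x,X)\big).$$

The pass requires that $D_F(\tau)\ge\theta$ for every instance. The simplest example has $p(s)=0$, all other offsets infinite, and $\tau=t$.

Let $T_X$ be the shortest-path forest for $D_X$. To obtain it, add to $G-X$ a new source with an arc of weight $p(y)$ to each $y$ of finite offset. Extend the perturbation to these arcs, take the shortest-path tree, and delete the new source. The path in $T_X$ from a root $y$ to a vertex $x$ is $P(y,x,X)$, and it has length $D_X(x)-p(y)$.

During a pass, the instance maintains a set $X\subseteq F$ of *revealed* edges, which is initially empty. If $D_X(\tau)<\theta$, then the forest path to $\tau$ contains an edge of $F$. In that case, the *next edge* is the edge of $F$ in $T_X$ whose child endpoint has the least value of $D_X$, with ties broken by the order of $E$. Call this value $\kappa(F,X)$. Forest paths to vertices of smaller value avoid $F$, so

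$$D_X(x)<\kappa(F,X)\quad\Longrightarrow\quad D_F(x)=D_X(x). \tag{3}$$

We need two more notions, both relative to a set $W$ of portals.

- The instance is **shielded** by $W$ if $D_X(x)+|\Pi|\ge\theta$ for every vertex $x$ with $D_X(x)<\kappa(F,X)$ and every $W$-free $(f-|X|)$-walk $\Pi$ from $x$ to $\tau$.

- The **guide walks** are chosen among the $W$-free $(f-|X|+1)$-walks ending at $\tau$. For each $w\in W$, choose a shortest one starting at $w$, if one exists. Choose one more that minimizes its length plus the offset of its start. Split each chosen walk into at most $f+1$ replacement paths, and call these paths the **guides**.

All these choices follow a fixed rule. Thus there are $O(|W|+1)$ guides, and they depend only on $W$, $|X|$, $p$, and $\tau$. In particular, the guides for $W_\nu$ are determined by the node $\nu$ and the pair $(s,t)$.

An index $b$ is *active* if it has a track and $z_b\notin X$. Algorithm 1 lists the moves of a pass.

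> **Algorithm 1: One pass, as seen by one instance**
>
> 1. Set $X\gets\emptyset$.
> 2. While $D_X(\tau)<\theta$:
>    - **Zoom.** Replace the track of each active index $b$ by a subtrack containing $z_b$, as in Section 4.2. Record the new tracks, and let $\nu$ be the node reached.
>    - If the instance is shielded by $W_\nu$, then **Reveal.** Add the next edge $z_b$ to $X$. Record only the index $b$.
>    - Otherwise, **Open.** Take an untracked index $b$ such that $z_b\notin X$ lies on a guide. Give it a track, as in Section 4.3.
> 3. Record **End**.

Section 4.2 ensures that the index required for Open exists. Tracks are kept from one pass to the next. A transcript therefore has at most $f$ Open moves, $2f$ Reveal moves, and $3f$ Zoom moves. It follows that $|W_\nu|=O(1)$.

The purpose of shielding is to keep short walks away from revealed edges.

**Lemma 7.** *Consider an instance at node $\nu$ with revealed set $X$, and let $W\supseteq W_\nu$. Let $\Pi$ be a $W$-free $(f-|X|+1)$-walk from $x$ to $\tau$ with $D_X(x)+|\Pi|<\theta$. Then $\Pi$ contains no edge of $X$.*

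*Proof.* Suppose otherwise, and let $e$ be the first edge of $\Pi$ that lies in $X$. Let $X'\subsetneq X$ be the revealed set just before $e$ was revealed. Let $x'$ be the parent endpoint of $e$ in $T_{X'}$. Since weights are positive, $D_{X'}(x')<\kappa(F,X')$.

Split $\Pi$ into a prefix $\Pi_1$ and a suffix $\Pi_2$ at the occurrence of $x'$ in the first traversal of $e$. The prefix avoids $X'$, whichever way $e$ is traversed. Hence

$$D_{X'}(x')+|\Pi_2|\ \le\ D_X(x)+|\Pi_1|+|\Pi_2|\ <\ \theta.$$

The suffix $\Pi_2$ is an $(f-|X'|)$-walk because $|X'|\le|X|-1$. It is $W$-free, and $W$ contains all portals present when $e$ was revealed. So the instance was not shielded at that time, a contradiction. ∎

**Corollary 8.** *If an instance ends a pass at node $\nu$, then $D_F(x)+\delta_{W_\nu}(x,\tau)\ge\theta$ for all $x\in V$.*

*Proof.* Suppose that a $W_\nu$-free replacement path from $x$ to $\tau$ violates this. Since $D_X\le D_F$, Lemma 7 shows that the path avoids $X$. Then $D_X(\tau)<\theta$, and the pass would not have ended. ∎

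### 4.2 Zooming

Consider a node $\nu$ at which some instances are about to zoom. Divide these instances into *groups* according to their pair $(s,t)$ and their revealed set $X$. A group has at most $n^{2f}$ instances. They share the function $D_X$, the active indices, and the current tracks. We want each group to use only few different Zoom moves.

A *box* chooses one subtrack of the current track of each active index. A set $\mathcal I$ of instances is *spread* in a box if the following two conditions hold for each active index $b$.

- The chosen subtrack contains $z_b$ for all instances in $\mathcal I$.
- If the chosen subtrack has size greater than $\Gamma$, then each of its cells contains $z_b$ for at most $\beta|\mathcal I|$ instances.

**Lemma 9.** *If $\Gamma$ is a sufficiently large constant, every subset of a group can be partitioned into $O(n^{\eta/2}\log n)$ parts, each of which is spread in some box.*

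*Proof.* We use a recursive procedure, starting with the given set and the box of current tracks. While the set is non-empty and not spread, choose an index and a cell that violate the second condition. Remove the instances whose edge with that index lies in the cell. Treat them recursively, in the box where this cell replaces its track. When the loop stops, the remaining instances form a part.

A non-empty part has an address $(i_1,\dots,i_h)$, meaning that it belonged to the $i_j$-th set removed at depth $j$. Each descent divides one size by $\Gamma$. Therefore

$$h\le H:=\frac{f\ln n}{\ln\Gamma}.$$

The $i$-th set removed in a call contains at most a $(1-\beta)^{i-1}$ fraction of the instances of that call. Therefore

$$\sum_{j}(i_j-1)\le J:=\frac{2f\ln n}{\beta}.$$

The number of addresses of a given length $h\ge1$ is thus at most

$$\binom{\lfloor J\rfloor+h}{h}\le\big(e(1+J/h)\big)^h\le\big(e(1+J/H)\big)^H=n^{\,f\ln(e+2e\ln\Gamma/\beta)/\ln\Gamma}.$$

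The exponent tends to $0$ as $\Gamma$ grows. Choose $\Gamma$ so that it is at most $\eta/2$, and sum over $h$. ∎

Given a box, let $W$ consist of $W_\nu$ and the portals of the tracks in the box. Call an instance *ready* for the box if at least one of the following holds.

- It is shielded by $W$.
- It has an untracked index $b$ such that $z_b\notin X$ lies on a guide for $W$.

A ready instance can zoom to the box and then make a Reveal or an Open move. The next lemma is the central step of the construction.

**Lemma 10.** *If a subset $\mathcal I$ of a group is spread in a box, then at least $|\mathcal I|/4$ of its instances are ready for that box.*

*Proof.* Identify the instances with their failure sets, and sort them by increasing $\kappa(F,X)$. If the first $\lceil|\mathcal I|/2\rceil$ are shielded, we are done. Otherwise, there is an unshielded $F\in\mathcal I$ such that

$$\mathcal I'=\{F'\in\mathcal I:\kappa(F',X)\ge\kappa(F,X)\}$$

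has at least $|\mathcal I|/2$ members. Since $F$ is not shielded, there are a vertex $x$ with $D_X(x)<\kappa(F,X)$ and a $W$-free $(f-|X|)$-walk $\Pi$ from $x$ to $\tau$ with $D_X(x)+|\Pi|<\theta$.

We first find a single guide walk $\Pi^*$, starting at some vertex $u$, such that

$$D_{F'}(u)+|\Pi^*|<\theta\qquad\text{for all }F'\in\mathcal I'. \tag{4}$$

Consider the path in $T_X$ from its root to $x$.

*Case 1: The path contains a vertex of $W$.* Let $u$ be the last such vertex. The forest path from $u$ to $x$, followed by $\Pi$, is a $W$-free $(f-|X|+1)$-walk. The guide walk $\Pi^*$ from $u$ is no longer than this walk, so $D_X(u)+|\Pi^*|<\theta$. For $F'\in\mathcal I'$, we have $D_X(u)\le D_X(x)<\kappa(F',X)$. By (3), $D_{F'}(u)=D_X(u)$, and (4) follows.

*Case 2: The path contains no vertex of $W$.* The whole forest path, followed by $\Pi$, is a $W$-free $(f-|X|+1)$-walk. Its length plus the offset of its start is less than $\theta$. So the additional guide walk $\Pi^*$, with start $u$, satisfies $p(u)+|\Pi^*|<\theta$. Since $D_{F'}(u)\le p(u)$, we again get (4).

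Every $F'\in\mathcal I'$ satisfies $D_{F'}(\tau)\ge\theta$, so by (4) it has an edge on $\Pi^*$. By Lemma 7 and $D_X\le D_{F'}$, this edge is not in $X$. Its index is therefore active or untracked.

Next, fix an active index $b$ and consider its track in the box. If this track has size at most $\Gamma$, all its vertices lie in $W$. The $W$-free walk $\Pi^*$ then uses none of its edges.

Otherwise, apply Lemma 4 to the track and each of the at most $f+1$ guides that form $\Pi^*$. This gives at most $(f+1)c$ common subpaths. None of them has a portal as an inner vertex, so each lies within one cell. Since $\mathcal I$ is spread, $z_b$ lies on $\Pi^*$ for at most $(f+1)c\beta|\mathcal I|$ instances.

Summing over the active indices, at most $f(f+1)c\beta|\mathcal I|=|\mathcal I|/4$ instances have an edge with active index on $\Pi^*$. At least $|\mathcal I|/4$ members of $\mathcal I'$ remain. Each of them has an unrevealed edge with untracked index on a guide, and so it is ready. ∎

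**The Zoom rule.** Partition the group using Lemma 9. In each part, the ready instances zoom to the box of that part. Repeat this with the instances of the group that are left. By Lemma 10, $O(\log n)$ rounds suffice. We obtain the following property.

**(Z)** *The instances of one group make $O(n^\eta)$ different Zoom moves, and each instance is ready for the box it zooms to.*

### 4.3 Opening a Track

The guide containing $z_b$ would be a natural track. However, it depends on the pair $(s,t)$, which the query algorithm does not know. We therefore use a part of the guide that can be found from $z_b$ alone.

Let $\nu$ be a node reached by a Zoom move. For an edge $z$, let $\deg(z)$ be the number of pairs in $\Omega_\nu$ that have a guide containing $z$. If $\deg(z)>0$, the *class* of $z$ is the power of two $K\ge1$ with

$$\frac{|\Omega_\nu|}{2K}<\deg(z)\le\frac{|\Omega_\nu|}{K}.$$

For each class $K$, the greedy set cover algorithm finds $O(K\log n)$ pairs whose guides cover all edges of that class. Assign to each such edge $z$ one of these guides that contains it. Call this guide the *reference* $\rho(z)$, and regard it as a track of size $n$.

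**The Open rule.** An unshielded instance at $\nu$ is ready. So it has an untracked index $b$ such that $z_b\notin X$ lies on one of its guides $\gamma$. Let $R$ be the subtrack of $\rho(z_b)$ of largest size that contains $z_b$ and has all its edges on $\gamma$. It exists because the single edge $z_b$ qualifies. The instance makes $R$ the track of $b$ and records $(b,K,R)$, where $K$ is the class of $z_b$.

**Lemma 11.** *The Open moves at $\nu$ have the following properties.*

1. *The move is determined by $b$, the edge $z_b$, and the size of $R$.*
2. *For a given pair $(s,t)$, index $b$, class $K$, and size of $R$, there are $O(K\log n)$ possible moves.*
3. *If a move of class $K$ leads to the node $\nu'$, then $|\Omega_{\nu'}|\le|\Omega_\nu|/K$.*

*Proof.* The edge $z_b$ determines its class and its reference. The reference has exactly one subtrack of each size containing $z_b$. This proves the first claim.

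For the second claim, the pair has $O(1)$ guides, and there are $O(K\log n)$ references of class $K$. By Lemma 4, a guide and a reference have at most $c$ common subpaths, and $R$ lies in one of them. The subtracks of a given size within such a subpath are consecutive. For each of them except the first and the last, the enclosing subtrack of twice the size also lies in the subpath. So only these two can be $R$.

For the third claim, the track $R$ contains an edge $z$ of class $K$. Every pair in $\Omega_{\nu'}$ has a guide containing $R$, and hence $z$. Thus $|\Omega_{\nu'}|\le\deg(z)\le|\Omega_\nu|/K$. ∎

By the third claim, the product of the classes in any transcript is at most $|\Omega|$.

## 5 Eccentricity and Diameter Oracles

### 5.1 Choosing the Passes

**Eccentricities.** Take $\Omega=\{s\}\times V$. Run one pass with $p(s)=0$, all other offsets infinite, and $\tau=t$. Then $D_X(x)=d(s,x,X)$, and the requirement of the pass holds. Let $W_1$ be the portal set at its end. Corollary 8 gives

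$$d(s,x,F)+\delta_{W_1}(x,t)\ge\theta\qquad\text{for all }x\in V. \tag{5}$$

Hence the right-hand side of (1) is at least $\theta$ for $W=W_1$.

**Diameter.** Take $\Omega=V\times V$, or any subset of it. Run the same first pass. Then run a second pass with $p(y)=\delta_{W_1}(y,t)$ and $\tau=s$. Its requirement $D_F(s)\ge\theta$ is exactly (5). For the final portal set $W\supseteq W_1$, Corollary 8 gives

$$\delta_{W_1}(y,t)+d(y,x,F)+\delta_W(x,s)\ge\theta\qquad\text{for all }x,y\in V.$$

We have $\delta_W\ge\delta_{W_1}$, and (5) with $x=s$ gives $\delta_W(s,t)\ge\theta$. Hence the right-hand side of (2) is at least $\theta$.

In both cases, the portals at the leaf of an instance certify that its pair is far apart.

### 5.2 Size of the Trie

**Lemma 12.** *Let $\alpha=1/2$ for one pass and $\alpha=2/3$ for two passes. Then*

$$\sum_{\text{leaves }\nu}|\Omega_\nu|=O\big(|\Omega|^2\,n^{\alpha f+1/2}\big).$$

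*Proof.* The *signature* of a transcript is obtained by replacing every track by its size. It retains the types of the moves, the indices, and the classes. There are $O(\log^{O(f^2)}n)$ signatures. Fix one that occurs, and let $N$ be the contribution of its leaves to the sum. Note that $N$ is at most the number of instances with this signature.

Say that an untracked index has size $n$. Let $\ell_b$ be the size of index $b$ after the first pass, and let $\ell'_b$ be its size at the end of the transcript. Put

$$L=\prod_{b=1}^r\ell_b,\qquad L'=\prod_{b=1}^r\ell'_b,\qquad Z=|\Omega|^2n^{1/4}\log^fn.$$

We bound $N$ in three ways. Each time, we first name the pair $(s,t)$ and then follow the transcript from the root. By Lemma 11, the pair and all Open moves together contribute a factor of $O(|\Omega|^2\log^fn)$. Reveal and End moves are fixed by the signature. The Zoom moves of a pass can be described in two ways.

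*By position.* Name each new subtrack within the old track. The number of choices is at most the old size divided by the new size. For each index, these ratios telescope.

*By history.* Keep track of the revealed set $X$. The current node, the pair, and $X$ determine the group. By (Z), each Zoom move then has $O(n^\eta)$ possibilities. All Zoom moves together have $O(n^{3f\eta})=O(n^{1/4})$.

To keep track of $X$, we must name the edge $z_b$ whenever it is revealed. If $b$ has a track, the edge lies on it. Otherwise, it is one of the fewer than $n$ edges of the known forest $T_X$. In both cases, the number of choices is at most the current size of $b$. This size does not change during the rest of the pass.

**First bound.** Describe all Zoom moves by position. This determines the leaf, so

$$N=O(Z\,n^r/L'). \tag{6}$$

**Second bound.** Describe the first pass by history. It ends only when $d(s,t,X)\ge\theta$, which means $X=F$ by the minimality of $F$. This determines the instance, so

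$$N=O(Z\,L). \tag{7}$$

With one pass, we have $L'=L$. Multiplying (6) and (7) then gives $N=O(Zn^{r/2})$.

**Third bound.** With two passes, describe the first by position, at a cost of at most $n^r/L$. Describe the second by history. Each edge $z_b$ revealed in the second pass costs a factor of at most $\ell'_b$.

It remains to name the edges that the second pass did not reveal. First name those that have a track, with at most $\ell'_b$ choices each. Then, as long as the set $Y$ of named edges is a proper subset of $F$, minimality gives $d(s,t,Y)<\theta$. So $P(s,t,Y)$ contains another edge of $F$, and there are fewer than $n$ choices for it. The indices of these last edges are untracked and have $\ell'_b=n$. This determines the instance, so

$$N=O(Z\,n^rL'/L). \tag{8}$$

Multiplying (6), (7), and (8) gives $N^3=O(Z^3n^{2r})$, that is, $N=O(Zn^{2r/3})$. Summing over the signatures proves the lemma. ∎

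### 5.3 The Data Structure

We now prove Theorem 1 and the upper bounds of Theorem 2.

**What is stored.** Build a trie for every $\theta\in[Mn]$ and every $r\le f$. For the eccentricity oracle, do this for every source $s$.

At each node, store the children in search trees. A Zoom child is indexed by the sizes and positions of its subtracks. An Open child is indexed by the triples $(b,z_b,\text{size of }R)$ of the instances that move to it, and each entry also stores the position of $z_b$ on $R$. By Lemma 11, such a triple identifies the child. Each child needs at most $n$ entries.

At a leaf $\nu$, store $W=W_\nu$ and a range searching structure with one point for each pair $(s,t)\in\Omega_\nu$. The points and the queries are as follows.

| Oracle | One coordinate for each | Stored value | Query value for $F$ |
|---|---|---|---|
| Eccentricity | $w\in W\cup\{s\}$ | $\delta_W(w,t)$ | $\theta-d(s,w,F)$ |
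| Diameter | $(w,w')\in W\times W$ | $\delta_W(w,s)+\delta_W(w',t)$ | $\theta-d(w,w',F)$ |

Infinite values of $\delta_W$ and $d$ are replaced by $\theta$. The dimension is constant. A point dominates the query if and only if the right-hand side of (1), respectively (2), is at least $\theta$. For the diameter, this uses that $\delta_W(s,t)\ge\theta$ for every pair at the leaf.

**Queries.** Given $F$ and $\theta$, we compute $\mathrm{Far}_\Omega(F,\theta)$ as a union of stored sets. For every subset $F_0\subseteq F$, traverse the trie for $\theta$ and $r=|F_0|$. At each node, follow these moves if they are present:

- every Reveal and End move;
- for every choice of sizes, the Zoom move whose subtracks contain the corresponding edges of $F_0$;
- for every index and size, the Open move stored for the corresponding edge of $F_0$.

The depth is $O(f)$, and each node leads to $O(\log^fn)$ children. So we visit $O(\log^{O(f^2)}n)$ nodes. At each leaf reached, we make $O(1)$ calls to the DSO with the failure set $F$, followed by one range query.

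By Lemma 5, every returned pair lies in $\mathrm{Far}_\Omega(F,\theta)$. Conversely, let $(s,t)\in\mathrm{Far}_\Omega(F,\theta)$, and let $F_0\subseteq F$ be minimal with $d(s,t,F_0)\ge\theta$. Then $(s,t,F_0)$ is an instance, and the traversal for $F_0$ reaches its leaf. By Section 5.1, the point of $(s,t)$ dominates the query for $F_0$. Distances in $G-F$ are no smaller than those in $G-F_0$, so it also dominates the query for $F$.

The eccentricity, or the diameter, is the largest $\theta\in[Mn]$ for which $\mathrm{Far}_\Omega(F,\theta)$ is non-empty. Here the value $Mn$ stands for $\infty$. Binary search finds it in total time $O(Q\log^{O(f^2)}(Mn))$.

**Space.** A trie has $O(1)$ nodes per leaf, and each node accounts for $O(n)$ words. The range searching structure at a leaf $\nu$ takes $O(|\Omega_\nu|^{3/2})=O(n|\Omega_\nu|)$ words. By Lemma 12, one trie takes $O(|\Omega|^2n^{\alpha f+3/2})$ words.

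For eccentricities, $|\Omega|\le n$ and there are $O(Mn^2)$ tries. This gives $O(Mn^{f/2+6})$ space. For the diameter, $|\Omega|\le n^2$ and there are $O(Mn)$ tries. This gives $O(Mn^{2f/3+7})$ space.

The sets stored in the range searching structures form the covers claimed in Theorem 2.

**Preprocessing.** There are $n^{O(f)}$ replacement paths, and each trie has $n^{O(f)}$ instances. All of them can be listed. For each portal set $W$ considered, we compute $\delta_W$ by scanning the replacement paths. The guide walks are then found by dynamic programming over the number of pieces. The Zoom and Open rules take time polynomial in $n$ and the number of instances. All steps are deterministic, and the total time is $Mn^{O(f)}$. ∎

## A Omitted Proof of Section 3

*Proof of Lemma 6.* We first build a directed acyclic graph with non-negative arc costs, and then make it undirected. Write $[u\in S]$ for the indicator of membership. We use three gadgets. Each has a directed path of cost-$0$ arcs, one of which fails.

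- **Exit gadget.** The path is $a_1,\dots,a_{N+1}$. For $i,u\in[N]$, there is an arc $(a_i,t_u)$ of cost $N-i+[u\in S_i]$. If $(a_i,a_{i+1})$ fails, the cheapest route from $a_1$ to $t_u$ costs $N-i+[u\in S_i]$. Indeed, every earlier exit costs at least $N-i+1$.

- **Entry gadget.** The path is $b_0,\dots,b_N$. For $i,u\in[N]$, there is an arc $(s_u,b_i)$ of cost $i+[u\in S_i]$. If $(b_{i-1},b_i)$ fails, the cheapest route from $s_u$ to $b_N$ costs $i+[u\in S_i]$.

- **Delay gadget from $x$ to $y$.** The path is $c_0,\dots,c_{2N}=y$. For $h\in[2N]$, there is an arc $(x,c_h)$ of cost $h$. If $(c_{h-1},c_h)$ fails, the cheapest route from $x$ to $y$ costs $h$.

**Eccentricities.** Take $k$ branches that share only the vertices $s,t_1,\dots,t_N$. Each branch consists of a delay gadget from $s$ to the start of an exit gadget. In branch $j$, select delay $i_j$ and exit $i_j$. The cheapest route to $t_u$ through this branch costs $N+[u\in S_{i_j}]$.

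The minimum over all branches is therefore $N+1$ if $u\in S_I$, and $N$ otherwise. This uses $2k$ failures.

**Diameter.** Take $k/2$ branches that share only the vertices $s_u$ and $t_u$. Each branch consists of an entry gadget, a delay gadget from $b_N$ to $a_1$, and an exit gadget. Add an arc $(s_u,t_v)$ of cost $0$ for all $u\ne v$.

Assign two indices $i,i'$ of $I$ to each branch. Select entry $i$, exit $i'$, and delay $N+i'-i\in[2N]$. The cheapest route from $s_u$ to $t_u$ through this branch costs

$$2N+[u\in S_i]+[u\in S_{i'}].$$

So the minimum cost from $s_u$ to $t_v$ is $2N+2$ if $u=v\in S_I$, and it is smaller otherwise. This uses $3k/2$ failures.

**Removing the directions.** Give level $0$ to the source $s$, respectively to all $s_u$. Give level $\Lambda$ to all $t_u$, where $4\le\Lambda=O(N)$. Give the other vertices levels between $1$ and $\Lambda-1$, so that all arcs go upward and each gadget path visits consecutive levels. Add one spare vertex without arcs on each of the levels $1,\dots,\Lambda-1$.

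Let $B=2N+3$, which exceeds every arc cost. Let $G$ be the complete undirected graph on these vertices. The weight of an edge is $B$ times the level difference of its endpoints, plus a surcharge. The surcharge is the cost of the arc between the endpoints if there is one, and $B$ otherwise. All weights are positive integers of size $O(N^2)$. The set $F_I$ consists of the edges of the failing arcs.

Consider a path in $G-F_I$ from level $0$ to level $\Lambda$. If it only follows arcs upward, its length is $B\Lambda$ plus its cost. Otherwise, its length is at least $B\Lambda+B$. All minimum costs computed above are less than $B$. Hence the distance between a vertex on level $0$ and a vertex on level $\Lambda$ is $B\Lambda$ plus the minimum cost between them.

Every other pair has level difference at most $\Lambda-1$, so it is joined by an edge of weight at most $B\Lambda$. If that edge has failed, its endpoints lie on consecutive inner levels. They are then joined through a spare vertex by a path of length $3B\le B\Lambda$.

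The lemma follows with $\theta=B\Lambda+N+1$ in the first case and $\theta=B\Lambda+2N+2$ in the second. ∎
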